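\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ehr}{Ehr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Closed Reeb orbits and the Ehrhart series]{Closed Reeb orbits on $\QQ$-Gorenstein toric contact manifolds, the Ehrhart series and Smith theory}
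\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-degenerate toric Reeb flow has one simple closed orbit for each of the $d$ facets of the toric diagram. We ask how few closed orbits an arbitrary Reeb flow can have, with no non-degeneracy, convexity or index assumption. Consider a Gorenstein toric contact manifold with a smooth crepant toric filling, and its quotient by a generic subgroup of prime order of the torus. We show that on this quotient
\begin{itemize}
\item every Reeb flow has at least $d-d_0$ simple closed orbits, where $d_0$ is the largest number of facets through a vertex;
\item if a Reeb flow has finitely many simple closed orbits, then its closed orbits that do not lift are counted exactly, degree by degree, by an Ehrhart series.
\end{itemize}
In dimension five the bound is $d-2$. In dimension $2n+1$ we obtain manifolds on which the minimal number of simple closed Reeb orbits lies between $2^{n-1}$ and $2^n$.
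\end{abstract}

\maketitle

\section{Introduction}

An integral toric diagram is a simplicial lattice polytope $D\subset\RR^n$ with unimodular facets. It determines a Gorenstein toric contact manifold $(M_D^{2n+1},\xi_D)$, acted on by the torus $\TT=\RR^{n+1}/\ZZ^{n+1}$. If a finite subgroup $G\subset\TT$ acts freely, then $M_D/G$ is a $\QQ$-Gorenstein toric contact manifold. Its non-degenerate toric Reeb flows have $d$ simple closed orbits, where $d$ is the number of facets of $D$. Abreu, Macarini and Moreira~\cite{AMM} proved that an Ehrhart series computes the contact Betti numbers, i.e. the numbers of closed orbits of such a flow in each degree.

The multiplicity problem asks how much of this survives when the contact form is not toric. The following results are the closest to ours:
\begin{itemize}
\item In dimension three every Reeb flow has at least two simple closed orbits~\cite{CGH}.
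\item For \emph{non-degenerate} forms satisfying an index condition, Abreu and Macarini~\cite{AM} derive a sharp lower bound from the contact Betti numbers, on a class of manifolds that includes many toric ones. Other index conditions are treated in~\cite{FZ,Liu,Xie}, again for non-degenerate forms.
\item For \emph{dynamically convex} forms on $S^{2n+1}$, degenerate or not, \c{C}ineli, Ginzburg and G\"urel~\cite{CGG} prove the conjectured lower bound $n+1$.
\end{itemize}
Little is known in higher dimensions when nothing is assumed about the form. We know of no earlier example of a closed contact manifold that carries a Reeb flow with finitely many simple closed orbits, and on which every Reeb flow has been shown to have at least three. Our first main result gives such examples in every dimension $2n+1\ge5$, with bounds close to the toric count.

\begin{definition}\label{def:resolvable}
An integral toric diagram $D$ is \emph{resolvable} if there is a concave piecewise affine function on $D$, vanishing on $\partial D$, whose domains of linearity form a unimodular triangulation. We denote by $d_0$ the largest number of facets of $D$ that contain a common vertex.
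\end{definition}

Such a function defines a smooth crepant toric filling $X$ of $M_D$. Every toric diagram in $\RR^2$ other than the unit square is resolvable (see Section~\ref{sec:toric}).

\begin{theorem}\label{thm:mult}
Let $D$ be a resolvable toric diagram. There is a finite set of non-trivial characters of $\TT$ with the following property. If $G\subset\TT$ has prime order and none of these characters is trivial on $G$, then $G$ acts freely on $M_D$ and \emph{every} contact form on $(M_D/G,\xi_D)$ has at least
\[
d-d_0
\]
simple closed Reeb orbits.
\end{theorem}

\noindent Among the subgroups of order $p$, the proportion excluded is $O(1/p)$. For polygons and for cross-polytopes we get the following.

\begin{corollary}\label{cor:mult}
Let $G$ be as in Theorem~\ref{thm:mult}, and let $N_{\min}$ be the minimal number of simple closed orbits of a Reeb flow on $(M_D/G,\xi_D)$.
\begin{itemize}
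\item[(1)] If $D\subset\RR^2$ is any toric diagram with $d\ge5$ edges, then $d-2\le N_{\min}\le d$.
\item[(2)] If $D=\conv(\pm e_1,\dots,\pm e_n)$, then $2^{n-1}\le N_{\min}\le 2^n$.
\end{itemize}
In particular, for every $n\ge2$ there are infinitely many toric contact manifolds of dimension $2n+1$ with $n+1\le N_{\min}<\infty$.
\end{corollary}

Our second main result is the reason behind the first. It extends the Ehrhart formula of~\cite{AMM} from toric Reeb flows to all Reeb flows with finitely many simple closed orbits, for the orbits that do not lift to $M_D$.

Let $\sigma\subset\RR^{n+1}$ be the cone over $D\times\{1\}$, and let $\hgt$ be the last coordinate. For $g\in\TT$ put
\[
\Ehr_g(q)=\sum_{v\in\inte\sigma,\ v\equiv g \bmod \ZZ^{n+1}}q^{\hgt(v)}.
\]
A closed orbit $\gamma$ in $M_D/G$ has \emph{class} $g\in G$ if its lifts join a point $z$ to $gz$. We write $HC_*(\gamma)$ for its local equivariant symplectic homology. As in~\cite{AMM}, the degree is the rational Conley--Zehnder index plus $n-2$. For non-degenerate $\gamma$ this group has rank one if $\gamma$ is good, and is zero if $\gamma$ is bad.

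\begin{theorem}\label{thm:lacunary}
Let $D$ be resolvable, and let $G\subset\TT$ be a subgroup of prime order acting on $X$ with isolated fixed points. Suppose that a positive contact form on $(M_D/G,\xi_D)$ has finitely many simple closed orbits. Then, for every $g\in G\setminus\{0\}$,
\[
\sum_{\gamma\text{ of class }g}\ \sum_{j\in\QQ}\dim HC_{2j}(\gamma;\QQ)\,q^{j+1}=(1-q)^n\,\Ehr_g(q).
\]
\end{theorem}

\noindent Morse theory alone gives the inequality $\ge$. The equality says that one homologically unnecessary orbit in a non-zero class forces infinitely many simple closed orbits. It is conjectured in~\cite{AM} that contact forms with finitely many closed orbits are lacunary, i.e. that all indices have the same parity. Theorem~\ref{thm:lacunary} proves the homological form of this statement in the non-zero classes.

The proof of Theorem~\ref{thm:lacunary} studies the torsion in the $G$-equivariant Floer cohomology of $X$. Let $\ell^g(t)$ be its dimension for slope $t$ and class $g$. We show that $\ell^0$ is bounded and that
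\[
\ell^0(pt)\ \ge\ \sum_{g\in G}\ell^g(t),\qquad p=|G|.
\]
Hence there is no torsion in the non-zero classes wherever $\ell^0$ is maximal. Playing a Smith inequality against a bound that comes from semisimplicity is Shelukhin's strategy in~\cite{Sh}. The use of intervals where a bounded quantity is maximal is taken from~\cite{CGG}. The sum over all classes is modelled on Borel's formula for $\ZZ_p\times\ZZ_p$-actions~\cite{Bo}.

To prove Theorem~\ref{thm:mult} we reverse the argument of~\cite{AMM}, where a toric Reeb vector gives a star subdivision of $D$ with one simplex for each simple orbit. We let $G$ equidistribute in $\TT$ and apply Fourier analysis to Theorem~\ref{thm:lacunary}. In the limit each simple orbit contributes at most one simplex, and these simplices cover $D$. A monotonicity property of Floer cohomology then shows that $D$ is already covered by simplices with a common vertex.

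\begin{remark}
We do not reach the toric count $d$, because the common vertex may lie on $\partial D$. The finite set in Theorem~\ref{thm:mult} comes from a compactness argument and is not explicit. The method needs $G\ne0$, so it says nothing about the sphere.
\end{remark}

\subsection{Examples}

Let $D=\conv(\pm(1,0),\pm(0,1),\pm(1,1))$. Then $M_D$ is the prequantization of the del Pezzo surface of degree six. On its generic quotients every Reeb flow has at least four simple closed orbits, and the non-degenerate toric ones have six. In Corollary~\ref{cor:mult}(2), $M_D$ is the prequantization of $(\CC P^1)^n$ with Euler class $c_1$.

Theorem~\ref{thm:lacunary} also applies to small groups. If $D$ is a unimodular simplex then $X=\CC^{n+1}$, and the theorem covers every lens space of prime order, including $\RR P^{2n+1}$. For $L^5_3(1,1,1)$ the two non-zero classes have
\[
\Ehr_g(q)=\frac{q}{(1-q)^3}\qquad\text{and}\qquad \Ehr_{2g}(q)=\frac{q^2}{(1-q)^3}.
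\]
So any Reeb flow with finitely many simple closed orbits has the following total ranks of local homology, and none in other degrees:
\[
\begin{array}{|c|c|c|c|c|c}\hline
\text{degree}&\ 0\ &\ 2\ &\ 4\ &\ 6\ &\cdots\\ \hline
\text{class }g&1&1&1&1&\cdots\\ \hline
\text{class }2g&0&1&1&1&\cdots\\ \hline
\end{array}
\]

\section{Toric diagrams and their quotients}\label{sec:toric}

We refer to~\cite[Sections 3 and 6]{AMM} for the toric geometry used here. We write $M=M_D$ and $\chi=n!\vol(D)$, and identify $D$ with $D\times\{1\}$.

\subsection{Resolutions}
Let $\phi$ be a function as in Definition~\ref{def:resolvable}. The polyhedron
\[
\{\mu\in\RR^{n+1}:\ \langle\mu,v\rangle\ge\phi(v)\text{ for all lattice points }v\in D\}
\]
is the moment image of a smooth toric symplectic manifold $X$ with $c_1(X)=0$. Since $\phi$ vanishes on $\partial D$, the polyhedron agrees with the moment cone of $M$ outside a compact set. Thus $X$ agrees equivariantly with the symplectization of $M$ at infinity. The torus has $\chi$ fixed points on $X$, and $H^*(X;\ZZ)$ is free of rank $\chi$ and lies in even degrees.

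If a toric diagram in $\RR^2$ has an interior lattice point, we get $\phi$ by successive star subdivisions at all interior lattice points. The only planar toric diagrams without one are the unit triangle, where $\phi=0$ works, and the unit square. For the cross-polytope take $\phi=1-\sum|v_i|$. Since $d_0=2$ for a polygon, and $(d,d_0)=(2^n,2^{n-1})$ for the cross-polytope, Corollary~\ref{cor:mult} follows from Theorem~\ref{thm:mult}.

Let $G\subset\TT$ have prime order $p$. It has isolated fixed points on $X$ exactly when none of the finitely many weights at the $\TT$-fixed points is trivial on $G$. \emph{We assume this from now on.} Then $X^G=X^\TT$ and $G$ acts freely on $M$. Let $\widetilde G\subset\RR^{n+1}$ be the preimage of $G$.

\subsection{The Ehrhart series of a class}

\begin{lemma}\label{lem:toric}
The identity of Theorem~\ref{thm:lacunary} holds for non-degenerate toric contact forms.
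\end{lemma}

\begin{proof}
Let $\nu$ be the toric Reeb vector. Every closed orbit $\gamma$ is good and belongs to a facet of $D$, with vertices $\nu_1,\dots,\nu_n\in\ZZ^{n+1}$ say. The proof in~\cite[Section 5]{AMM} partitions $\widetilde G\cap\inte\sigma$ into sets
\[
v_\gamma+\ZZ_{\ge0}\nu_1+\dots+\ZZ_{\ge0}\nu_n,
\]
one for each $\gamma$, with $\hgt(v_\gamma)=\frac12\deg\gamma+1$. If $T$ is the period of $\gamma$, then $v_\gamma-T\nu$ lies in the span of $\nu_1,\dots,\nu_n$. This span acts trivially along $\gamma$, so the class of $\gamma$ is $v_\gamma \bmod\ZZ^{n+1}$. Now sum $q^{\hgt}$ over one coset of $\ZZ^{n+1}$.
\end{proof}

\section{Conley--Zehnder index and local homology}\label{sec:index}

Let $\gamma$ be a simple closed Reeb orbit whose iterates are all isolated, and let $\Delta$ be its mean index. Let $e^{\pm2\pi i\theta_1},\dots,e^{\pm2\pi i\theta_s}$, with $s\le n$, be the eigenvalues of modulus one of its linearized return map. The signs of the $\theta_l\in\RR/\ZZ$ are fixed by the Krein signature. Put
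\begin{equation}\label{eq:index}
\mu_k=k\Delta+\sum_{l:\ k\theta_l\notin\ZZ}\bigl(1-2\{k\theta_l\}\bigr).
\end{equation}
When $\gamma^k$ is non-degenerate, $\mu_k$ is its Conley--Zehnder index~\cite{Lo}.

Let $\Oo(\gamma)$ consist of the orders of those eigenvalues that are roots of unity, together with the number $2$ if there is an eigenvalue in $(-1,0)$. This set has at most $n$ elements. The \emph{type} $e(k)$ of $k$ is the least common multiple of the elements of $\Oo(\gamma)$ that divide $k$. There are at most $2^n$ types.

We denote by $SH(\gamma^k)$ the non-equivariant local symplectic homology; see~\cite{McL,GG2} for this group and for $HC(\gamma^k)$.

\begin{proposition}\label{prop:local}
Fix a coefficient field and let $e=e(k)$.
\begin{itemize}
\item[(1)] $SH(\gamma^k)$ has Euler characteristic zero and the same dimension as $SH(\gamma^e)$.
\item[(2)] If the characteristic does not divide $k$, then $HC_{*+\mu_k}(\gamma^k)\cong HC_{*+\mu_e}(\gamma^e)$. This group vanishes unless $*\in\{-2,-1,\dots,2n-2\}$. It is computed by a finite free complex over $\ZZ[1/k]$ that does not depend on the field.
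\end{itemize}
\end{proposition}

The analogous statements for local Floer homology and for discrete action functionals are in~\cite{GG1} and~\cite{HHM}. We prove the version above in Appendix~\ref{app:local}.

\section{Floer cohomology of the resolution}\label{sec:floer}

Fix a positive contact form on $M/G$ with finitely many simple closed orbits, and lift it to $M$. Let $H$ be a $G$-invariant function on $X$ that equals the corresponding radial coordinate at infinity, and let $\varphi^t$ be its flow. Call $t\in\RR$ \emph{generic} if it is not a rational multiple of a period. Slopes are always taken generic, and $\eps$ denotes a sufficiently small positive one. Coefficients are in the universal Novikov field $\Lambda$ over $\FF_p$.

\subsection{The groups}
For $\beta\in\widetilde G$ with image $g\in G$, let $V^\beta(t)$ be the Floer cohomology of $g^{-1}\varphi^t$. It is graded by the path $\exp(-s\beta)$ followed by $\varphi^{st}$, $s\in[0,1]$. Changing the lift $\beta$ shifts degrees by an even integer, and we write $V^g(t)$ when only the parity matters. We use three variants, all given by the Borel construction (see~\cite{Hu,SS,BO} and the appendices of~\cite{MR}).
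\begin{itemize}
\item $B^g_N(t)$ is the Floer cohomology of the flat family $(X\times S^{2N-1})/G$ over $S^{2N-1}/G$.
\item $V^g_G(t)$ is the same over $S^\infty/G$. It is a module over $H^*(BG;\FF_p)$, whose generators of degrees $1$ and $2$ we call $y$ and $x$. For $p=2$ we have $y^2=x$. For $p$ odd there is a Bockstein operator, which is a derivation taking $y$ to $x$.
\item For $g\ne0$, $W^g(t)$ is the version equivariant for the circle $\RR/p\ZZ$, which acts by time shift on paths with $z(s+1)=gz(s)$. We take the version in which the equivariant parameter $u$, of degree $2$, is locally nilpotent.
\end{itemize}

These groups have the following standard properties.

\smallskip
\noindent (F1) \emph{Gysin sequences.} $B^g_N(t)$ is the cone of $x^N$ on $V^g_G(t)$. The group $B^g_1(t)$ is also the cone of $1-h$ on $V^g(t)$, for a generator $h$ of $G$. There is an exact triangle $V^g(t)\to W^g(t)\xrightarrow{u}W^g(t)$.

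\smallskip
\noindent (F2) \emph{Small slopes.} $V^0_G(\eps)=H^*_G(X;\Lambda)$, and $V^0_G(-\eps)$ is its compactly supported version. For $g\neq0$, $V^\beta(\pm\eps)$ is spanned by the $\chi$ fixed points of $g$. Their degrees are even and do not depend on the contact form.

\smallskip
\noindent (F3) \emph{Continuation.} Away from $t=0$, the groups change only when $|t|$ crosses a period $T$. The cone of the continuation map on $V^g$ is then the sum of the local homologies $SH$ of the circles of fixed points of $g^{-1}\varphi^{\pm T}$ on $M$. For $W^\beta$ and $t>0$, the cone is the sum of the groups $HC(\gamma;\Lambda)$ over the orbits of class $g$ and period $T$. The connecting map sends $HC_{2j}(\gamma)$ to degree $2(n-j+\hgt\beta)$. As $X$ is not exact, the filtration by period used here is that of McLean and Ritter~\cite{MR}.

\smallskip
\noindent (F4) \emph{Products.} There are associative products $V^0(t)\otimes V^g(t')\to V^g(t+t')$, and likewise for $V_G$, compatible with continuation. On $V^0_G(\eps)$ the product is the equivariant quantum product. Multiplication by its unit is the continuation map.

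\smallskip
\noindent (F5) \emph{Duality.} $B^0_N(t)$ in degree $i$ is dual to $B^0_N(-t)$ in degree $2n+2N+1-i$.

\smallskip
We also need the following consequence of the Smith inequality in Floer theory. It is derived in Appendix~\ref{app:smith}.

\begin{proposition}\label{prop:smith}
For all $N\ge1$ and $t>0$ we have $\dim B^0_{pN}(pt)\ge\sum_{g\in G}\dim B^g_N(t)$.
\end{proposition}

\subsection{Torsion}
Since $G$ acts freely on $M$, the cones of all continuation maps on $V^g_G$ are finite dimensional. These maps therefore become isomorphisms when $x$ is inverted. By (F2), $V^g_G(t)$ is then a finitely generated $\Lambda[x]$-module of rank $2\chi$. Let $\ell^g(t)$ be the dimension of its torsion submodule. If the torsion summands have lengths $\ell_1,\dots,\ell_r$, then (F1) gives
\begin{equation}\label{eq:gysin}
\dim B^g_N(t)=2N\chi+2\sum_{i=1}^r\min(N,\ell_i).
\end{equation}
Taking $N$ large in Proposition~\ref{prop:smith}, we obtain
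\begin{equation}\label{eq:borel}
\ell^0(pt)\ge\sum_{g\in G}\ell^g(t).
\end{equation}

\begin{lemma}\label{lem:even}
Let $g\ne0$. Then $\ell^g(t)=0$ if and only if $V^g(t)$ lies in even degrees. In that case $\dim V^g(t)=\chi$, and the even part of $V^\beta_G(t)$ is isomorphic to $V^\beta(t)\otimes\Lambda[x]$.
\end{lemma}

\begin{proof}
The element $g$ generates $G$ and acts on twisted paths by a time shift, so $G$ acts trivially on $V^g(t)$. Hence $\dim B^g_1(t)=2\dim V^g(t)$. By~\eqref{eq:gysin}, $\ell^g(t)=0$ exactly when $\dim V^g(t)=\chi$. By (F2), (F3) and Proposition~\ref{prop:local}(1), $\chi$ is the Euler characteristic of $V^g(t)$, which proves the equivalence. In this case the spectral sequence $V^\beta(t)\otimes H^*(BG)\Rightarrow V^\beta_G(t)$ starts with a free module of rank $2\chi$. A non-zero differential would lower the rank, so there is none.
\end{proof}

\begin{lemma}\label{lem:vanishing}
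There is $c>0$ such that all continuation maps $V^g(t)\to V^g(t')$ with $t'-t>c$ vanish. Moreover, $\dim V^0(t)$ is bounded for $t>0$.
\end{lemma}

\begin{proof}
The symplectic cohomology of $X$ is zero by~\cite[Section 6.3]{AMM}; that proof uses only degrees and works over any field. So the unit dies at some slope $c$, and (F4) gives the first claim. It follows that $\dim V^0(t)$ is at most the total dimension of the local homologies of the orbits in $M$ with period in $[t,t+c+1]$. The number of these orbits is bounded. So is the dimension for each one, by Proposition~\ref{prop:local}(1).
\end{proof}

\section{Contact Betti numbers from Smith theory}\label{sec:lacunary}

In this section we prove Theorem~\ref{thm:lacunary}. The first step adapts the duality argument of Entov and Polterovich~\cite{EP} and of Shelukhin~\cite{Sh}. The Bockstein plays the same role as it does for the non-linear Maslov index of lens spaces~\cite{GKPS}.

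\begin{proposition}\label{prop:bounded}
The function $\ell^0(t)$ is bounded for $t>0$.
\end{proposition}

\begin{proof}
By~\eqref{eq:gysin} with $N=1$, the number of torsion summands of $V^0_G(t)$ is at most $\dim V^0(t)$, which is bounded. So it suffices to find one power of $x$ that kills the torsion for all $t$.

Let $A=V^0_G(\eps)[x^{-1}]$. For the cup product, the localization theorem identifies the degree zero part of $H^*_G(X;\FF_p)[x^{-1}]$ with $\FF_p^{\chi}$. The quantum corrections have positive valuation, so the idempotents lift by Hensel's lemma. Thus $1=e_1+\dots+e_\chi$ in $A$, and each $Ae_\tau$ has basis $x^ie_\tau$, $yx^ie_\tau$, $i\in\ZZ$. Being a derivation, the Bockstein kills each $e_\tau$.

By continuation we regard $L(t)=V^0_G(t)/\text{torsion}$ as a submodule of $A$. It is stable under $y$ and under the Bockstein. Hence $L(t)\cap Ae_\tau$ is the part of $Ae_\tau$ in degrees $\ge a_\tau(t)$, for some integer $a_\tau(t)$. Choose $c$ with $x^ce_\tau\in L(\eps)$ for all $\tau$. Then
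\[
x^cL(t)\subset\bigoplus_\tau\bigl(L(t)\cap Ae_\tau\bigr)\subset L(t).
\]
So the sum $\Sigma(t)$ of the degrees of a homogeneous basis of $L(t)$ equals $2\sum_\tau a_\tau(t)+O(1)$, uniformly in $t$.

For large $N$, the space $B^0_N(t)$ has dimension $2N\chi+2\ell^0(t)$. By (F1), the degrees of a basis add up to
\[
N\Sigma(t)+2\chi N(N-1)+2N\ell^0(t)+(\text{a term independent of }N).
\]
Comparing dimensions in (F5) gives $\ell^0(t)=\ell^0(-t)$. Comparing the coefficients of $N$ in the degree sums then gives $\Sigma(t)+\Sigma(-t)=2\chi(2n+3)$. Therefore $\sum_\tau\bigl(a_\tau(t)+a_\tau(-t)\bigr)$ is bounded.

If $x^ie_\tau\in L(t)$ and $x^je_\tau\in L(-t)=L(\eps-t)$, then $x^{i+j}e_\tau\in L(\eps)$, so $i+j\ge0$. Thus each term $a_\tau(t)+a_\tau(-t)$ is at least $-2$, and hence each is bounded above. As $V^0_G(\eps)$ is torsion free, there is an integer $c'$, independent of $t$, such that
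\[
x^{c'}\cdot1=\sum_\tau\xi_\tau\eta_\tau\qquad\text{with }\xi_\tau\in V^0_G(t),\ \eta_\tau\in V^0_G(\eps-t).
\]
If $\zeta\in V^0_G(t)$ is torsion, then $\eta_\tau\zeta\in V^0_G(\eps)$ is torsion and so is zero. Hence $x^{c'}\zeta=0$.
\end{proof}

For $g\ne0$ and $t\ge0$ let
\[
b_g(j,t)=\sum_{\gamma\text{ of class }g\text{ and period}>t}\dim HC_{2j}(\gamma;\QQ).
\]
We now restate Theorem~\ref{thm:lacunary} in a more precise form.

\begin{theorem}\label{thm:precise}
Let $\beta\in\widetilde G$ have image $g\ne0$. For every $t>0$, $V^\beta(t)$ lies in even degrees. The number $b_g(j,t)$ vanishes unless $j\in\hgt\beta+\ZZ$, and in that case
\begin{equation}\label{eq:tails}
b_g(j,t)=\dim\bigl(\text{part of }V^\beta(t)\text{ in degrees }\ge2(n-j+\hgt\beta)\bigr)\le\chi.
\end{equation}
Moreover, $\sum_jb_g(j,0)\,q^{j+1}=(1-q)^n\Ehr_g(q)$.
\end{theorem}

\begin{proof}
An orbit of class $g$ has multiplicity prime to $p$, so Proposition~\ref{prop:local}(2) applies to it over $\FF_p$. Call it \emph{even} if $HC_{2j}(\gamma;\FF_p)=0$ for all $j\notin\hgt\beta+\ZZ$.

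\emph{Step 1: long intervals without torsion.} By Proposition~\ref{prop:bounded}, $\ell^0$ attains its maximum, and it does so on an open interval $I$. By~\eqref{eq:borel} and induction on $i$, it is maximal on every interval $p^iI$, and $\ell^g$ vanishes there. By Lemma~\ref{lem:even}, $V^g(t)$ lies in even degrees for $t\in p^iI$.

\emph{Step 2: orbits with period in $p^iI$ are even.} Suppose that $V^g(t)$ lies in even degrees. By (F1), $u$ is injective on the odd part of $W^g(t)$. Since $u$ is locally nilpotent, this part is zero, and then $u$ is surjective. Apply this to slopes $t<T<t'$ close to a period $T\in p^iI$, and consider the exact triangle
\[
W^g(t)\longrightarrow W^g(t')\longrightarrow\bigoplus_\gamma HC(\gamma;\Lambda).
\]
The second map commutes with $u$, which is surjective on its source and nilpotent on its target. So this map is zero. The connecting map is then injective, and the orbits of class $g$ and period $T$ are even.

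\emph{Step 3: all orbits of class $g$ are even.} Write such an orbit as $\gamma^k$ with $\gamma$ simple. Let $k'$ be congruent to $k$ modulo $2p$ and modulo every element of $\Oo(\gamma)$. Then $\gamma^{k'}$ has the same class and type as $\gamma^k$, and $\mu_{k'}-\mu_k$ is an even integer. By Proposition~\ref{prop:local}, $\gamma^k$ is even if $\gamma^{k'}$ is. The periods of these orbits form an arithmetic progression, which meets $p^iI$ for large $i$. So $\gamma^k$ is even. By universal coefficients, its local homology has the same ranks over $\QQ$ as over $\FF_p$.

\emph{Step 4: the count.} By Step 3 there are no differentials between the local homologies. By Lemma~\ref{lem:vanishing} and (F1), the direct limit of $W^\beta(t)$ as $t\to\infty$ is zero. Hence the connecting map identifies $W^\beta(t)$ with the sum of the groups $HC(\gamma;\Lambda)$ over the orbits of class $g$ and period $>t$. In particular $W^\beta(t)$ lies in even degrees and is a quotient of $W^\beta(\eps)$.

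By (F2) and the first part of Step 2, $u$ is surjective on $W^\beta(\eps)$, and so also on $W^\beta(t)$. Thus $V^\beta(t)=\ker u$ lies in even degrees, and~\eqref{eq:tails} follows. Finally, (F2) and~\eqref{eq:tails} show that $b_g(j,0)$ is the same for all contact forms with finitely many simple closed orbits. Lemma~\ref{lem:toric} computes it.
\end{proof}

The torus does not preserve the contact form, but it still relates the different classes.

\begin{proposition}\label{prop:monotone}
Let $\beta'\in\widetilde G\cap\sigma$, and suppose that $g$ and $g+\beta'$ are non-zero in $G$. Then
\[
b_g(j,t)\le b_{g+\beta'}(j+\hgt\beta',t)\qquad\text{for all $j$ and all }t>0.
\]
\end{proposition}

\begin{proof}
Let $\beta$ lift $g$, and let $h_\beta$ and $h_{\beta'}$ be the corresponding components of the moment map. At infinity we have $0\le h_{\beta'}\le cH$ for some $c$. Run in succession the Hamiltonians $-h_\beta$, $K$ and $tH$, where $K$ is $-cH$, $-h_{\beta'}$ or $0$. These three choices increase at infinity, so they give continuation maps of degree zero
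\[
V^\beta_G(t-c)\longrightarrow V^{\beta+\beta'}_G(t)\longrightarrow V^\beta_G(t).
\]
(The maximum principle for such Hamiltonians is proved in~\cite{MU}; see~\cite{DUZ} for non-exact fillings.) The composition becomes an isomorphism when $x$ is inverted. All three modules have rank $2\chi$, so the same holds for the second map.

By Theorem~\ref{thm:precise} and Lemma~\ref{lem:even}, the source of that map is torsion free, so the map is injective. Comparing dimensions in degree $2i$, we find that $V^{\beta+\beta'}(t)$ has at most as many generators of degree $\le 2i$ as $V^\beta(t)$. Both have dimension $\chi$, and~\eqref{eq:tails} gives the claim.
\end{proof}

\section{Closed orbits from Ehrhart theory}\label{sec:mult}

We now prove Theorem~\ref{thm:mult}, in the following slightly stronger form.

\begin{theorem}\label{thm:mult2}
Let $D$ be resolvable. There is a finite set of non-trivial characters of $\TT$ with the following property. Let $G\subset\TT$ have prime order, with none of these characters trivial on $G$. If a contact form on $(M/G,\xi_D)$ has finitely many simple closed orbits, then at least $d-d_0$ of them have non-zero class.
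\end{theorem}

Suppose not. Then there is a sequence of counterexamples in which each non-zero character $m\in\ZZ^{n+1}$ is trivial on $G$ only finitely often. Reversing the flow if necessary, we take the forms to be positive. We suppress the index of the sequence, take all limits along it, and pass to subsequences freely. By Weyl's criterion $G$ equidistributes in $\TT$, and in particular $p\to\infty$. We may assume that $X^G=X^\TT$.

Put $q=e^{-z}$ with $z>0$. Write $[g]$ for the unit mass at $g\in\TT$, and $\widehat\rho(m)=\int e^{-2\pi i\,m\cdot g}\,d\rho(g)$ for a measure $\rho$ on $\TT$. We study the measures
\[
S^t=\frac1p\sum_{g\ne0}\ \sum_j b_g(j,t)\frac{q^{j+1}}{(1-q)^n}\,[g].
\]
The function $g\mapsto\Ehr_g(q)$ is bounded and almost everywhere continuous. So Theorem~\ref{thm:lacunary} gives
\begin{equation}\label{eq:limit}
\widehat{S^0}(m)\longrightarrow\int_\sigma e^{-z\hgt(v)-2\pi i\,m\cdot v}\,dv=n!\int_D\frac{du}{(z+2\pi i\,m\cdot u)^{n+1}}.
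\end{equation}

\subsection{Blocks}
A \emph{block} is a sequence of triples $(b,\delta,\theta)$. Here $b$ generates $G$, the real number $\delta$ is bounded below by a positive constant, and $\theta\in(\RR/\ZZ)^s$ for a fixed $s\le n$. For $a\ge0$ it defines the measure
\[
\rho^a=\frac1p\sum_{k:\ k\delta/p>a}q^{k\delta/p}\prod_{l=1}^s\frac{q^{1-\{k\theta_l\}}}{1-q}\ [kb].
\]
The terms with $p\mid k$ have total mass $O(1/p)$, so it does not matter whether we include them.

\begin{lemma}\label{lem:block}
After passing to a subsequence, every block is of one of two kinds.
\begin{itemize}
\item[(i)] \emph{Thin:} $\widehat{\rho^0}(m)\to0$ for all $z$ and all $m$ outside some hyperplane.
\item[(ii)] \emph{Thick:} $s=n$, and for each integer $j\ne0$ we eventually have $j\theta_l\notin\ZZ$ for all $l$. There are a constant $c>0$, a basis $u_0,\dots,u_n$ of $\RR^{n+1}$ and a finite index subgroup $\Gamma'\subset\ZZ^{n+1}$ such that, whenever $a\to a_\infty\in[0,\infty]$,
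\[
\widehat{\rho^a}(m)\longrightarrow c\,\frac{e^{-a_\infty(z+2\pi i\,m\cdot u_0)}}{\prod_{l=0}^n(z+2\pi i\,m\cdot u_l)}\qquad\text{for all }z\text{ and all }m\in\Gamma'.
\]
\end{itemize}
If $\delta\to\infty$, the mass of $\rho^0$ tends to zero.
\end{lemma}

\begin{proof}
The last claim is clear, and such a block is thin. So assume that $\delta$ converges, and denote the limit by $\delta$ as well. Let $\langle\cdot\rangle$ be the signed distance to the nearest integer. By a diagonal argument we may assume that, for each $(m,r)\in\ZZ^{n+1}\times\ZZ^s$, the limit
\[
\lambda(m,r)=\lim p\,\langle r\cdot\theta-m\cdot b\rangle\in[-\infty,\infty]
\]
exists. The pairs with finite limit form a group $\Gamma$, on which $\lambda$ is additive. Summing a geometric series gives
\begin{equation}\label{eq:geometric}
\frac1p\sum_{k\delta/p>a}q^{k\delta/p}e^{2\pi ik(r\cdot\theta-m\cdot b)}\longrightarrow
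\begin{cases}
\dfrac{e^{-a_\infty(z-2\pi i\lambda/\delta)}}{\delta z-2\pi i\lambda}&\text{if }(m,r)\in\Gamma,\\[2mm]
0&\text{otherwise.}
\end{cases}
\end{equation}

Let $F(\vartheta)=q^{1-\{\vartheta\}}/(1-q)$. For each $l$, the sequence $F(k\theta_l)$ can be approximated by uniformly bounded trigonometric polynomials in $k\theta_l$, in the mean defined by the weights $q^{k\delta/p}/p$. There are two cases.
\begin{itemize}
\item Suppose that $p\langle j\theta_l\rangle\to0$ for no $j\ne0$. By~\eqref{eq:geometric}, the Fourier coefficients of the limiting distribution of $k\theta_l$ tend to zero, so this distribution has no atoms. The Fej\'er means of $F$ then suffice.
\item Otherwise $\theta_l=\vartheta_0+o(1/p)$ with $\vartheta_0$ rational, and we may assume that the error has a fixed sign or is zero. For $1\le k\le Cp$, the value $F(k\theta_l)$ is then uniformly close to a function of $k\vartheta_0$. We interpolate this function at its finitely many points.
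\end{itemize}

Let $\Gamma'$ be the projection of $\Gamma$ to $\ZZ^{n+1}$. By~\eqref{eq:geometric} and the approximation, $\widehat{\rho^0}(m)\to0$ for $m\notin\Gamma'$. So the block is thin if $\Gamma'$ has rank at most $n$.

Assume that $\Gamma'$ has rank $n+1$. On $\Gamma\cap\{r=0\}$ the function $\lambda$ is integer valued. It is also injective there, because $\lambda(m,0)=0$ means that $m$ is eventually trivial on $G$. Hence $\Gamma$ has rank at most $s+1$. It follows that $s=n$, that $\Gamma\to\Gamma'$ is an isomorphism, and that the image of $(\lambda,r)$ spans $\RR^{n+1}$. So on $\Gamma$ we can write $\lambda=-\delta\,m\cdot u_0$ and $r_l=-m\cdot u_l$ for a basis $u_0,\dots,u_n$.

No pair $(0,r)$ with $r\ne0$ lies in $\Gamma$. This gives the claim about $j\theta_l$, and puts every $l$ in the first case above. The Fourier coefficients of $F$ are $(z-2\pi ir_l)^{-1}$, so~\eqref{eq:geometric} gives (ii) with $c=1/\delta$.
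\end{proof}

\subsection{The contribution of a simple orbit}
The number of simple orbits of non-zero class is bounded, so we may assume that it is constant and label them. Let $\gamma$ be one of them, with class $b$, period $T$, mean index $\Delta$ and rotation numbers $\theta_l$. Let $S^t_\gamma\ge0$ be the contribution of its iterates to $S^t$.

\begin{lemma}\label{lem:orbit}
After passing to a subsequence, one of the following holds.
\begin{itemize}
\item[(i)] $\widehat{S^0_\gamma}(m)\to0$ for all $m$ outside finitely many hyperplanes.
\item[(ii)] The triples $(b,p\Delta/2,\theta)$ form a thick block. For any slopes $t\ge0$, the total variation of $S^t_\gamma-\rho^{a}$ tends to zero, where $a=t\Delta/2T$.
\end{itemize}
\end{lemma}

In case (ii) we call $\gamma$ \emph{thick}.

\begin{proof}
Only iterates $\gamma^k$ with $p\nmid k$ contribute, so we consider only types prime to $p$. By~\eqref{eq:index} and Proposition~\ref{prop:local}, the contribution of $\gamma^k$ is
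\[
\frac1p\,h_{e(k)}(q)\ q^{k\Delta/2}\prod_{l:\ k\theta_l\notin\ZZ}\frac{q^{1-\{k\theta_l\}}}{1-q}\ [kb].
\]
Here $h_e$ and the range of the product depend only on the type. By~\eqref{eq:tails} the local ranks are at most $\chi$, so $h_e$ belongs to a finite list of functions determined by $D$. We may assume that the $h_e$, and the set of types ordered by divisibility, do not vary along the sequence.

We first bound $\Delta$ from below. Suppose that $h_e\ne0$. The integer $ek$ has type $e$ and is prime to $p$ provided that $k$ is divisible by none of at most $n+1$ given integers greater than one. By the Heilbronn--Rohrbach inequality~\cite[Chapter V]{HR}, such $k$ have density at least $2^{-n-1}$. Each of them gives a non-zero group $HC_{2j}(\gamma^{ek})$ with $j=ek\Delta/2+O(1)$. By Theorem~\ref{thm:precise}, the non-zero classes together have total rank at most $p\chi$ for $j$ in any half-open interval of length one, and rank zero for $j\le-1$. Therefore
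\begin{equation}\label{eq:mean}
pe\Delta/2\ \ge\ 2^{-n-1}/\chi.
\end{equation}

By M\"obius inversion, the indicator of the condition $e(k)=e$ is a fixed integer combination of the indicators of the conditions $e'\mid k$, where $e'$ runs over the types divisible by $e$. So $S^t_\gamma$ is a fixed linear combination of measures $\rho^a$, one for each pair $e\mid e'$ with $h_e\neq0$. Their data are
\[
e'b,\qquad \delta=pe'\Delta/2,\qquad (e'\theta_l)_{l:\ e\theta_l\notin\ZZ}.
\]
By~\eqref{eq:mean} these are blocks. If all of them are thin, then (i) holds.

Suppose that one is thick. Then $\gamma$ has $n$ rotation numbers and no $e'\theta_l$ is an integer, which forces $e=e'=1$. Thus $\gamma$ is non-degenerate and elliptic, and $h_1=1$. By Lemma~\ref{lem:block}(ii), the elements of $\Oo(\gamma)$ tend to infinity. So all the other blocks have $\delta\to\infty$, and (ii) holds.
\end{proof}

\subsection{A dissection of the toric diagram}
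Index the thick orbits by $j$, and let $c_j,u_{j0},\dots,u_{jn}$ be given by Lemma~\ref{lem:block}. Let $\Gamma'$ now denote the intersection of their finite index subgroups. Let $C_j$ be the cone spanned by $u_{j0},\dots,u_{jn}$.

\begin{lemma}\label{lem:dissection}
There is at least one thick orbit, and all the points $u_{jl}$ lie in $D$. If $\gamma$ is not thick, then the mass of $S^0_\gamma$ tends to zero.
\end{lemma}

\begin{proof}
By~\eqref{eq:limit} and Lemma~\ref{lem:orbit},
\begin{equation}\label{eq:rational}
n!\int_D\frac{du}{(z+2\pi i\,m\cdot u)^{n+1}}=\sum_j\frac{c_j}{\prod_{l}(z+2\pi i\,m\cdot u_{jl})}
\end{equation}
for all $z>0$ and all $m\in\Gamma'$ outside finitely many hyperplanes. Both sides are rational in $(z,m)$, so they agree identically. At $m=0$ this says that the thick orbits account for the whole limiting mass of $S^0$. This proves the first and the last claim.

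Let $\lambda_j$ be the uniform measure of mass $c_j$ on the simplex $\conv(u_{j0},\dots,u_{jn})$. The $j$-th term of~\eqref{eq:rational} equals $\int(z+2\pi i\,m\cdot u)^{-n-1}d\lambda_j(u)$. Expanding in $1/z$, we see that $\sum_j\lambda_j$ has the same moments as $n!$ times Lebesgue measure on $D$. These compactly supported measures are therefore equal. Each $\lambda_j$ is positive, so it is supported in $D$.
\end{proof}

\subsection{A common vertex}
So far we have used only degrees. We now bring in the periods $T_j$ of the thick orbits.

\begin{proof}[Proof of Theorem~\ref{thm:mult2}]
We may assume that $\Delta_j/T_j$ is smallest for $j=1$, and that the ratios $(\Delta_j/T_j)/(\Delta_1/T_1)$ have limits $\kappa_j\in[1,\infty]$. Put $c'_j=c_j/|\det(u_{j0},\dots,u_{jn})|$ and
\[
f=\sum_{j:\ \kappa_j<\infty}c'_j\,\mathbf 1_{\kappa_ju_{j0}+C_j}.
\]
By Lemma~\ref{lem:dissection}, this bounded function is supported in $\sigma$. We claim that
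\begin{equation}\label{eq:increasing}
f(v)\ge f(v-\beta)\qquad\text{for every }\beta\in\inte\sigma\text{ and almost every }v.
\end{equation}

Fix $\kappa>0$ and choose slopes $t$ with $t\Delta_1/2T_1\to\kappa$. Let $\TT'$ be the quotient of $\TT$ with character group $\Gamma'$. By Lemmas~\ref{lem:block}--\ref{lem:dissection}, the image of $S^t$ in $\TT'$ converges weakly to the image of the measure $f(v/\kappa)e^{-z\hgt(v)}dv$. Indeed, the Fourier coefficients converge, because $\hgt(u_{jl})=1$.

As $G$ equidistributes, we can choose $\beta'\in\widetilde G\cap\sigma$ converging to $\kappa\beta$. By Proposition~\ref{prop:monotone}, the translate of $q^{\hgt\beta'}S^t$ by $\beta'$ is at most $S^t$, except for a mass $O(1/p)$ at the origin. In the limit we find that the image in $\TT'$ of
\[
\bigl(f(v/\kappa)-f(v/\kappa-\beta)\bigr)e^{-z\hgt(v)}\,dv
\]
is non-negative, for all $\kappa,z>0$.

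Take $z=1/\kappa$ with $\kappa$ small. Integrate against $\psi(v/\kappa)$, where $\psi\ge0$ is continuous with compact support, regarded as a function near the origin of $\TT'$. Divide by $\kappa^{n+1}$ and let $\kappa\to0$. The non-zero lattice translates contribute exponentially little, because $\hgt(v)\ge\text{const}\cdot|v|$ on $\sigma$. What remains is
\[
\int\psi(v)\bigl(f(v)-f(v-\beta)\bigr)e^{-\hgt(v)}\,dv\ge0,
\]
which proves~\eqref{eq:increasing}.

Let $u=u_{10}\in D$, and let $J$ be the set of $j$ with $\kappa_j=1$ and $u_{j0}=u$. For $j\notin J$ the closed set $\kappa_ju_{j0}+C_j$ does not contain $u$, since its points other than the apex have height greater than $1$. Hence, for $v$ near the origin,
\[
f(u+v)=f_u(v):=\sum_{j\in J}c'_j\,\mathbf 1_{C_j}(v).
\]
The function $f_u$ is invariant under scaling, so it satisfies~\eqref{eq:increasing} on all of $\RR^{n+1}$. It is positive on $C_1$, and therefore positive almost everywhere on $\inte C_1+\inte\sigma=\inte\sigma$. Thus the simplices $\conv(u,u_{j1},\dots,u_{jn})$ with $j\in J$ cover $D$.

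These simplices are contained in $D$. So every facet of $D$ contains a facet of one of them. Each simplex has only one facet that misses $u$. Hence $|J|$ is at least the number of facets of $D$ that miss $u$, and this number is at least $d-d_0$. This contradicts the choice of the sequence.
\end{proof}

\appendix

\section{Local homology of iterated orbits}\label{app:local}

In this appendix we prove Proposition~\ref{prop:local}. Local homology is unchanged by deformations of the contact form in which the orbit stays uniformly isolated. Every deformation of the return map $\varphi$ of $\gamma$ comes from a deformation of the form. We will deform $\varphi$ to a model in which $\gamma^e$ and $\gamma^k$ can be computed together.

\subsection{A normal form}
Split $\RR^{2n}=E\oplus E'$ invariantly, where $E$ is the generalized $1$-eigenspace of $d\varphi^e$. It is also that of $d\varphi^k$. Let $R$ be the semisimple part of $d\varphi|_E$, so that $R^e=1$. Put $A=d\varphi|_{E'}$ and $L=R\oplus A$. After a linear conjugation we may assume that $\varphi$ is $\eps$-close to $L$ in $C^1$ near $0$, with $\eps$ as small as we wish. The constants below do not depend on $\eps$.

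The map $1+L^e+\dots+L^{k-e}$ is invertible. So, for germs $O(\eps)$-close to $L$, the $k$-th and $e$-th iterates have the same fixed points near $0$. It therefore suffices to keep $0$ uniformly isolated for the $e$-th iterate.

On $e$-periodic sequences, the operator $(z_i)\mapsto(z_{i+1}-Lz_i)$ has kernel $\{(R^iv):v\in E\}$, and this kernel is complementary to the image. Apply Lyapunov--Schmidt reduction to the equations $z_{i+1}=\varphi(z_i)$. The reduction commutes with the shift. It gives a germ $\iota\colon E\to\RR^{2n}$ that is $O(\eps)$-close to the inclusion, and an $R$-equivariant germ $\eta\colon E\to E$ with $d\eta=O(\eps)$, such that
\[
\varphi\circ\iota=\iota\circ R+\eta.
\]
Zeros of $\eta$ give fixed points of $\varphi^e$, so $\eta$ vanishes only at $0$.

Let $\lambda$ be the radial primitive of the symplectic form. The last equation shows that $R^*\iota^*\lambda-\iota^*\lambda$ is exact up to a form of size $O(|\eta|)$. So the same holds for the difference between $\iota^*\lambda$ and its average $\bar\lambda$ under $R$. By Moser's argument, a reparametrization of $E$ that moves points by $O(|\eta|)$ turns $\iota^*d\lambda$ into $d\bar\lambda$. An $R$-equivariant Darboux chart then makes $\iota$ symplectic, and we extend $\iota$ to a symplectic chart of $\RR^{2n}$ close to the identity. In this chart, with $\eta$ reparametrized accordingly,
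\begin{equation}\label{eq:chart}
\varphi(v,0)=(Rv,0)+O(|\eta|),\qquad \varphi^e(v,0)-(v,0)=(eR^{-1}\eta,0)+O(\eps|\eta|).
\end{equation}

Let $F$ be the midpoint generating function of $L^{-1}\varphi$. Its Hessian is $O(\eps)$, and $dF(v,0)=O(|\eta|)$. Put
\[
K(v)=\frac1e\sum_{i=0}^{e-1}F(R^iv,0).
\]
For $s\in[0,1]$, let $L^{-1}\varphi_s$ be generated by $(1-s)F+sK$. Adding up the $e$ steps of an orbit gives
\[
\varphi_s^e(v,w)-(v,w)=\bigl(eX_K(v),\ (A^e-1)w+O(|\eta|)\bigr)+O\bigl(\eps(|\eta|+|w|)\bigr).
\]
For $s=0$ and $w=0$, comparison with~\eqref{eq:chart} gives $X_K=R^{-1}\eta+O(\eps|\eta|)$. At a fixed point of $\varphi_s^e$, the second component gives $w=O(|\eta|)$, and the first then gives $\eta=O(\eps|\eta|)$. So $(v,w)=0$, and the origin stays uniformly isolated.

We have reached $\varphi_1=(R\psi)\times A$, where $\psi$ commutes with $R$ and has displacement comparable to $|dK|$. Keeping this property, we deform $\psi$ to the Hamiltonian flow of $K$ for a short time.

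\subsection{The model}
For $K=0$, the closed orbits near $\gamma^k$ form a Morse--Bott manifold, namely $S^1\times_{\ZZ_k}E$, where the generator of $\ZZ_k$ acts on $E$ by $R$. The model is a small perturbation of it by the function $K$. By the Morse--Bott description of local Floer homology (see~\cite{KvK} and the appendices of~\cite{MR}), $SH(\gamma^k)$ is the local Morse homology of $K$ along the core circle, and $HC(\gamma^k)$ is its $S^1$-equivariant version. The Conley--Zehnder degree is the Morse degree plus $\mu_k-\frac12\dim E$.

The coefficients are twisted by a sign $o$. It equals $-1$ exactly when $k$ is even and $A$ has an odd number of eigenvalues in $(-1,0)$. By the definition of the type, $o$ is the same for $k$ and for $e$.

Let $\mathcal H$ be the local Morse homology of $K$ at $0\in E$. Then $SH(\gamma^k)$ is the cone of $1-oR$ on $\mathcal H$. When $k$ is invertible in the coefficients, $HC(\gamma^k)$ is the part of $\mathcal H$ fixed by $oR$. The same descriptions hold for $\gamma^e$, and Proposition~\ref{prop:local} follows. \qed

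\section{The Smith inequality}\label{app:smith}

In this appendix we prove Proposition~\ref{prop:smith}. We use the following localization theorem. Let $\psi$ be a Hamiltonian diffeomorphism with $\psi^p$ non-degenerate. Then, in characteristic $p$, the equivariant pair-of-pants product is a quasi-isomorphism from the $\ZZ_p$-Tate complex of $CF(\psi)^{\otimes p}$ to that of $CF(\psi^p)$. Consequently
\begin{equation}\label{eq:smith}
\dim HF(\psi^p)\ge\dim HF(\psi),
\end{equation}
where all free homotopy classes are included.

This is due to Seidel~\cite{Se} and to Shelukhin and Zhao~\cite{SZ} for Liouville manifolds. It was extended to closed monotone and semipositive manifolds, with Novikov coefficients, in~\cite{Sh,Su,AL}; see also~\cite[Theorem 2.19]{BSWX}. The proof constructs the product over the valuation ring of $\Lambda$ and checks, by a computation near the fixed points, that its lowest energy part is a quasi-isomorphism. Closedness serves only to keep the curves in a compact set. The manifold below is neither exact nor closed, so we verify this confinement.

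\begin{proof}[Proof of Proposition~\ref{prop:smith}]
Fix a faithful character $\zeta$ of $G$. Let $G$ act through $\zeta$ on the unit sphere $S$ of $\bigoplus_{g\in G}\CC^N$, and let $S_g$ be the unit sphere of the summand $g$. Let $U$ be the unitary map that acts on this summand by $\zeta(g)$, so that $U^p=1$. Consider
\[
Y=(X\times T^*S)/G,\qquad \psi[z,w]=[\varphi^tz,\,Uw].
\]
The manifold $Y$ is smooth and $c_1(Y)$ is torsion, so $Y$ is semipositive and its Floer complexes are $\ZZ$-graded. We compose $\psi$ with the flow of a small $G$- and $U$-invariant Morse function on $T^*S$, equal at infinity to a positive multiple of the fibre norm. We also perturb $\varphi^t$, $G$-invariantly and on a compact set, so that $\psi^p$ is non-degenerate.

Outside a compact set we use split almost complex structures, of contact type on the end of each factor. All curves in the localization theorem are sections of flat fibrations whose monodromies are powers of $\psi$. On the end of each factor, $\psi$ preserves the Liouville form and the radial coordinate. So both radial coordinates are subharmonic along these curves, and along their sphere bubbles, wherever they are large. The curves therefore stay in a fixed compact set, in which the almost complex structures may be chosen generically. Hence~\eqref{eq:smith} holds on $Y$.

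To compute both sides, choose almost complex structures for which $Y\to T^*(S/G)$ is holomorphic. The base is exact and its Hamiltonian is small. So Floer strips project to gradient lines in the fixed locus of $U$, which is $\bigsqcup_gT^*(S_g/G)$. Over the component $g$ we have
\[
\psi[z,w]=[\varphi^tz,\,gw]=[g^{-1}\varphi^tz,\,w].
\]
Thus the Floer complex of $\psi$ is the sum of the family complexes that define the groups $B^g_N(t)$. In the same way, since $U^p=1$, the Floer complex of $\psi^p$ is the family complex over $S/G$ that defines $B^0_{pN}(pt)$. Now apply~\eqref{eq:smith}.
\end{proof}

\end{document}
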